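\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pois}{\mathrm{Pois}}

\title{A Square-Root Data Structure for Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ known distributions on $[n]$ and samples from a distribution $p$ close to one of them, we want to find a known distribution near $p$. Aamand, Andoni, Chen, Indyk, Narayanan and Silwal (2023) proved that polynomial preprocessing allows $o(n)$ samples and $o(k)$ query time simultaneously. We give a short proof of their theorem. Our data structure adds $1/\sqrt n$ to every probability, takes square roots, and makes one Euclidean nearest neighbor query. It needs no $\ell_\infty$ search, no grouping of the distributions, and no split into heavy and light elements. It also reduces the space from $\tilde O(nk^2)$ to $\tilde O(nk+k^{3/2})$.
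\end{abstract}

\section{Introduction}

In the \emph{density estimation problem} we may preprocess distributions $v_1,\dots,v_k$ over $[n]$. A query consists of samples from an unknown distribution $p$, promised to be equal or very close to one of the $v_j$. The answer must be a $v_j$ with $\|p-v_j\|_1\le\eps$. Two standard approaches each economize on one resource.
\begin{itemize}
\item Hypothesis selection needs only $O(\log(k)/\eps^2)$ samples~\cite{DL01}, but examines every $v_j$. Its running time is now nearly linear in $k$~\cite{AFJ18}, even with the optimal approximation factor~\cite{AAC26}.
\item Learning $p$ and then running approximate nearest neighbor search (NNS)~\cite{IM98,HIM12} makes the time sublinear in $k$, but needs $\Theta(n/\eps^2)$ samples.
\end{itemize}

Aamand et al.~\cite[Theorem 3.1]{AAC23} showed that both resources can be sublinear. They use $\Theta(n/(\eps^2(\log k)^{1/4}))$ samples, $\tilde O(nk^2)$ space, and query time $\tilde O(n)+k^{1-1/(\log k)^{1/4}}$. Their construction has two levels. With half of the samples, the $\ell_\infty$ data structure of Indyk~\cite{Ind01} selects one of $k$ overlapping groups of distributions. Each group has its own partition of $[n]$ into heavy and light elements, and its own $\ell_2$ data structure on the light ones, which is queried with the other half. The analysis treats the two kinds of elements separately, and has different concentration arguments for near and far distributions. Later work~\cite{AAC24} proved a lower bound in the list-of-points model and matched it for half-uniform distributions. For general distributions we know of no proof other than the original one.

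\paragraph{Our results}
We prove the theorem of~\cite{AAC23} with the same promise on $p$, accuracy, sample size and query time, and with less space (Theorem~\ref{thm:main}).
\begin{itemize}
\item The data structure is a single Euclidean NNS structure on the vectors $\big(\sqrt{v_j(i)+1/\sqrt n}\,\big)_{i\in[n]}$, up to scaling. The query is the same function of the empirical distribution.
\item The analysis has two lemmas. One is an application of Cauchy--Schwarz. The other uses two moments and the moment generating function of a Poisson variable. Neither distinguishes between kinds of elements.
\end{itemize}
Like~\cite{AAC23}, we rely on Euclidean NNS. We include a proof of the version we need, so the only outside result used is the Johnson--Lindenstrauss lemma.

Several ingredients are borrowed. From~\cite{AAC23} we take the closing argument: sampling noise adds a common term to all squared distances, so an NNS query with relative accuracy of order $s\eps^2/n$ suffices for $s$ samples. Shifted square roots are the classical way to stabilize the variance of Poisson counts~\cite{Bar36,Ans48}, there with a constant shift. Square roots also make the Hellinger distance Euclidean, which has been used to search among fully specified distributions~\cite{CEFM19}. In identity testing, normalized counts~\cite{ADK15} and mixing with the uniform distribution~\cite{DKW18} are used to separate $\ell_2$-close from $\ell_1$-far distributions. Our contribution is to show that a square root with a large shift can replace the entire two-level construction.

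\paragraph{Open questions}
We do not improve the tradeoff between samples and query time. Whether the lower bound of~\cite{AAC24} can be matched for general distributions is not settled here, and neither is the case of an arbitrary $p$.

\subsection{Preliminaries}\label{sec:prelim}

We adopt the setting of~\cite{AAC23}. We have $n^{1.01}\le k\le n^{C}$ for a fixed $C$, and $n$ is sufficiently large. The accuracy is any $\eps\in(0,2]$, possibly depending on $n$. The promise is that some $v^*\in\{v_1,\dots,v_k\}$ satisfies
\begin{equation}\label{eq:promise}
\|p-v^*\|_2\le\frac{\eps}{2\sqrt n}.
\end{equation}
We draw $\Pois(s)$ samples from $p$. The number of occurrences of $i$ is then $X(i)\sim\Pois(s\,p(i))$, independently for $i\in[n]$, and we write $\hat p=X/s$. Query time is measured from the counts $X$. Tallying them costs constant time per sample, which is absorbed by our bounds when $s=O(n)$.

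Logarithms are natural, $\tilde O$ hides powers of $\log k$, and operations on reals have unit cost. Probabilities are over the samples and the preprocessing, for a fixed $p$.

We use the following weak form of Euclidean NNS, with a known radius and additive error. Appendix~\ref{app:nns} gives the standard hashing proof~\cite{IM98,DIIM04,HIM12}.

\begin{theorem}\label{thm:nns}
Given $x_1,\dots,x_k\in\R^n$, $R>0$ and $\delta\in(0,1]$, one can build a randomized data structure in time and space $(nk+k^{3/2})(\log(k)/\delta)^{O(1)}$ with query time $(n+k^{1-\delta/110})(\log(k)/\delta)^{O(1)}$ and the following guarantee. For each fixed $y\in\R^n$ with $r:=\min_j\|y-x_j\|_2\le R$, with probability $1-O(1/\log k)$ it returns a $j$ with $\|y-x_j\|_2\le r+\delta R$.
\end{theorem}

\section{Motivating the algorithm}

This section is informal and is not used in the proofs. Searching for the $\ell_2$ nearest neighbor of $\hat p$ fails because of heavy elements~\cite[Lemma 2.2]{AAC23}. If $p(i)$ is a constant, the fluctuation of the one count $X(i)$ is comparable to that of all other counts together. It can make a far distribution look closer than $v^*$.

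Square roots cure this, since $\sqrt{X(i)}$ has bounded variance however large $p(i)$ is. But they distort the light elements. If $s\,p(i)\ll1$, then $X(i)$ is nearly always $0$ or $1$, so $\sqrt{X(i)}$ has mean about $s\,p(i)$ instead of $\sqrt{s\,p(i)}$.

The function $x\mapsto\sqrt{x+b}$ avoids both problems. It is almost linear for $x\ll b$, and it stabilizes the variance for $x\gg b$. Since it is one smooth function, we never have to decide which elements are heavy. We need $b$ to be far above the average count $s/n$ and far below the total count $s$. We take their geometric mean.

\section{Main algorithm and proof intuition}

For a nonnegative vector $q\in\R^n$, define $\phi(q)\in\R^n$ by
\[
\phi(q)(i)=\sqrt{s\,q(i)+b},\qquad\text{where } b=\frac{s}{\sqrt n}.
\]
We store the points $\phi(v_j)$ and query with $\phi(\hat p)$. Write $s=\tau n/\eps^2$. We will see that $\phi(v^*)$ is at squared distance at most $\tau\sqrt n/16$ from $\phi(p)$, while every unacceptable answer is at squared distance at least about $\tau\sqrt n/4$. Replacing $\phi(p)$ by $\phi(\hat p)$ adds essentially the same amount, at most $2\sqrt n$, to all squared distances. A relative gap of order $\tau$ survives, and NNS can detect it.

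\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ for which the following holds. Let $1/\log k\le\tau\le1$ and $s=\tau n/\eps^2$. Algorithm~\ref{alg:main} has preprocessing time and space $\tilde O(nk+k^{3/2})$ and query time $\tilde O(n+k^{1-c\tau})$. Under~\eqref{eq:promise}, with probability $1-O(1/\log k)$ its output $\tilde v$ satisfies $\|p-\tilde v\|_1\le\eps$.

In particular, $\tau=(2/c)(\log k)^{-1/4}$ gives
\[
s=\Theta\!\left(\frac{n}{\eps^2(\log k)^{1/4}}\right)
\quad\text{and query time}\quad
\tilde O(n)+k^{1-1/(\log k)^{1/4}}=o(k).
\]
\end{theorem}

The second part gives Theorem 3.1 of~\cite{AAC23}. As there, $s=o(n)$ for fixed $\eps$.

\begin{algorithm}[ht]
\caption{Square-root search}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Preprocessing:} build the structure of Theorem~\ref{thm:nns} on the points $x_j=\phi(v_j)$, with $R=2n^{1/4}$ and $\delta=\tau/100$.
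\State \textbf{Query:} pass it $y=\phi(\hat p)$, receive an index $j$, and return $\tilde v=v_j$.
\end{algorithmic}
\end{algorithm}

The two lemmas below are proved in Appendices~\ref{app:distances} and~\ref{app:noise}.

\subsection{Auxiliary lemma for distances}\label{sec:distances}

The first lemma places the embedded distance between the norm in which accuracy is measured and the norm in which the promise is made.

\begin{lemma}\label{lem:distances}
For all distributions $p,v$ over $[n]$,
\[
\frac{s}{4(\sqrt n+1)}\,\|p-v\|_1^2\;\le\;\|\phi(p)-\phi(v)\|_2^2\;\le\;\frac{s\sqrt n}{4}\,\|p-v\|_2^2 .
\]
\end{lemma}

\subsection{Auxiliary lemma for sampling noise}\label{sec:noise}

The second lemma bounds the length of the noise and shows that its component along any fixed direction is much smaller than that bound.

\begin{lemma}\label{lem:noise}
Let $s\ge n/(4\log k)$, let $\xi=\phi(\hat p)-\phi(p)$, and fix $w_1,\dots,w_k\in\R^n$. With probability $1-O(1/\log k)$,
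\[
\|\xi\|_2^2\le2\sqrt n
\qquad\text{and}\qquad
2\,|\langle\xi,w_j\rangle|\le3\|w_j\|_2\log k\quad\text{for all }j\in[k].
\]
\end{lemma}

\paragraph{Putting it all together: Proof of Theorem~\ref{thm:main}}
Let $\Delta=\tau\sqrt n$. Since $\tau\ge1/\log k$ and $\log k=O(\log n)$, we have $\log k=o(\sqrt\Delta)$. Put $w_j=\phi(p)-\phi(v_j)$, so that $y-x_j=\xi+w_j$. Lemma~\ref{lem:noise} applies because $\eps\le 2$ gives $s\ge n/(4\log k)$. Fix samples for which its conclusion holds. Expanding the square gives, for every $j$,
\begin{equation}\label{eq:expand}
\Big|\,\|y-x_j\|_2^2-\|\xi\|_2^2-\|w_j\|_2^2\,\Big|\le3\|w_j\|_2\log k .
\end{equation}

If $v_j=v^*$, then Lemma~\ref{lem:distances} and~\eqref{eq:promise} give $\|w_j\|_2^2\le\Delta/16$. By~\eqref{eq:expand}, the distance $r=\min_j\|y-x_j\|_2$ satisfies
\[
r^2\le\|\xi\|_2^2+\big(\tfrac1{16}+o(1)\big)\Delta\le4\sqrt n=R^2 .
\]
The query $y$ is independent of the preprocessing, so Theorem~\ref{thm:nns} applies. With probability $1-O(1/\log k)$, the returned index $j$ satisfies
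\begin{equation}\label{eq:returned}
\|y-x_j\|_2^2\le(r+\delta R)^2\le r^2+3\delta R^2=r^2+0.12\,\Delta\le\|\xi\|_2^2+0.2\,\Delta .
\end{equation}

On the other hand, if $\|p-v_j\|_1>\eps$, then Lemma~\ref{lem:distances} gives $\|w_j\|_2^2\ge(\frac14-o(1))\Delta$. In particular $\log k=o(\|w_j\|_2)$, and~\eqref{eq:expand} yields
\[
\|y-x_j\|_2^2\ge\|\xi\|_2^2+\big(\tfrac14-o(1)\big)\Delta .
\]
Such a $j$ violates~\eqref{eq:returned}. Hence $\|p-\tilde v\|_1\le\eps$.

Since $1/\delta=O(\log k)$, Theorem~\ref{thm:nns} gives the time and space bounds with $c=1/11000$. The choice $\tau=(2/c)(\log k)^{-1/4}$ is admissible for large $k$ and gives $k^{1-c\tau}=k^{1-2/(\log k)^{1/4}}$. The spare factor $k^{1/(\log k)^{1/4}}=e^{(\log k)^{3/4}}$ absorbs all powers of $\log k$. Finally, $\tilde O(n)=o(k)$ because $k\ge n^{1.01}$. \qed

\section{Conclusion}

Density estimation with sublinear samples and sublinear query time reduces to one Euclidean NNS query, through a fixed function applied to each coordinate. The reduction does not depend on how that query is answered, so any Euclidean NNS method of the same accuracy can be used in its place.

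\appendix

\section{Omitted Proof of Section~\ref{sec:distances}}\label{app:distances}

\begin{proof}[Proof of Lemma~\ref{lem:distances}]
Let $f=\phi(p)$ and $g=\phi(v)$. For every $i$,
\[
s\,(p(i)-v(i))=(f(i)-g(i))\,(f(i)+g(i)).
\]
The last factor is at least $2\sqrt b$, so $\|f-g\|_2^2\le s^2\|p-v\|_2^2/(4b)$. This is the upper bound. For the lower bound, note that $\|f\|_2^2=\|g\|_2^2=s+nb=s(\sqrt n+1)$. By Cauchy--Schwarz,
\[
s^2\|p-v\|_1^2\le\|f-g\|_2^2\,\|f+g\|_2^2\le4s(\sqrt n+1)\,\|f-g\|_2^2 .\qedhere
\]
\end{proof}

\section{Omitted Proof of Section~\ref{sec:noise}}\label{app:noise}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $\lambda_i=s\,p(i)$. Then $\sum_i\lambda_i/b=\sqrt n$, and $b\ge\sqrt n/(4\log k)\ge1$. We compare $\xi$ with the independent normalized counts
\[
W(i)=\frac{X(i)-\lambda_i}{\sqrt{\lambda_i+b}} .
\]
Since $X(i)-\lambda_i=\xi(i)\big(\sqrt{X(i)+b}+\sqrt{\lambda_i+b}\,\big)=\xi(i)\big(\xi(i)+2\sqrt{\lambda_i+b}\,\big)$, we have
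\[
|\xi(i)|\le|W(i)|
\qquad\text{and}\qquad
|W(i)-2\xi(i)|=\frac{\xi(i)^2}{\sqrt{\lambda_i+b}}\le\frac{W(i)^2}{\sqrt b}.
\]
The second and fourth central moments of $\Pois(\lambda)$ are $\lambda$ and $3\lambda^2+\lambda$. Hence
\[
\sum_i\E\,W(i)^2\le\sum_i\frac{\lambda_i}{b}=\sqrt n,
\qquad
\sum_i\E\,W(i)^4=\sum_i\frac{\lambda_i(3\lambda_i+1)}{(\lambda_i+b)^2}\le\sum_i\frac{3\lambda_i}{b}=3\sqrt n .
\]
We now make three estimates.
\begin{enumerate}
\item $\|W\|_2^2$ has mean at most $\sqrt n$ and variance at most $3\sqrt n$. By Chebyshev's inequality, $\|\xi\|_2^2\le\|W\|_2^2\le2\sqrt n$ except with probability $3/\sqrt n$.

\item We have $\E\|W-2\xi\|_2^2\le3\sqrt n/b\le12\log k$. By Markov's inequality, $\|W-2\xi\|_2\le\log k$ except with probability $12/\log k$.

\item For a unit vector $u$, let $\theta_i=u(i)/\sqrt{\lambda_i+b}\in[-1,1]$. The Poisson moment generating function and the bound $e^\theta-1-\theta\le\theta^2$ on $[-1,1]$ give
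\[
\E\,e^{\langle W,u\rangle}=\exp\Big(\sum_i\lambda_i(e^{\theta_i}-1-\theta_i)\Big)\le\exp\Big(\sum_i\lambda_i\theta_i^2\Big)\le e .
\]
So $\langle W,u\rangle>2\log k$ has probability at most $e/k^2$. Take $u=\pm w_j/\|w_j\|_2$ for each nonzero $w_j$. Except with probability $2e/k$, we get $|\langle W,w_j\rangle|\le2\|w_j\|_2\log k$ for all $j$.
\end{enumerate}
The failure probabilities sum to $O(1/\log k)$. The first estimate is the first claim, and the other two give
\[
2|\langle\xi,w_j\rangle|\le|\langle W,w_j\rangle|+\|W-2\xi\|_2\|w_j\|_2\le3\|w_j\|_2\log k .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:nns}}\label{app:nns}

This is the usual locality-sensitive hashing argument~\cite{IM98}, with the hash functions of~\cite{DIIM04}. We include it to make the dependence on $\delta$ explicit.

\begin{proof}
Rescale so that $R=1$, and let $\eta=\delta/3$. The Johnson--Lindenstrauss lemma~\cite{JL84,IM98} states that a suitably scaled Gaussian $d\times n$ matrix $G$, with $d=O(\eta^{-2}\log k)$, satisfies $\|w\|_2/(1+\eta)\le\|Gw\|_2\le\|w\|_2$ for $k$ fixed vectors $w$ simultaneously with probability at least $1-1/k$. Apply $G$ to the data and the query, and fix a $G$ for which this holds for the vectors $y-x_j$. In $\R^d$ the nearest point is at some distance $r_0\le r\le1$. It suffices to find a point within $r_0+\eta$, since its original distance is at most $(1+\eta)(r+\eta)\le r+\delta$.

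\emph{Hash functions.} Let $h(x)=\lfloor\langle g,x\rangle+U\rfloor$, where $g$ is standard Gaussian in $\R^d$ and $U$ is uniform in $[0,1]$. Points at distance $t$ collide with probability $P(t)=\E\max(0,1-t|Z|)$, where $Z\sim N(0,1)$. This function is nonincreasing, and $P(r_0)\ge1-\E|Z|\ge1/5$. As $r_0+\eta\le2$,
\[
P(r_0)-P(r_0+\eta)\ge\eta\,\E\big[|Z|\,\mathbf 1_{|Z|\le1/2}\big]=\eta\sqrt{2/\pi}\,(1-e^{-1/8})\ge\eta/11 .
\]
Hence $P(r_0+\eta)\le e^{-\eta/11}P(r_0)$.

\emph{Data structure.} Let
\[
m=\lceil\tfrac12\log_5k\rceil,\qquad T=\lceil5\sqrt k\log k\rceil,\qquad B=\lceil ke^{-m\eta/11}\log^2k\rceil .
\]
Store the $k$ indices in each of $T$ independent tables, each keyed by $m$ independent hash functions. A query reads its bucket in tables $1,2,\dots,T$ in order, stopping early once it has read $B$ entries in total. It returns the entry nearest to it in $\R^d$, or an arbitrary index if it read none.

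\emph{Correctness.} Consider the query's buckets in the first $T_0=\lceil P(r_0)^{-m}\log k\rceil\le T$ tables. They contain the nearest point except with probability $(1-P(r_0)^m)^{T_0}\le1/k$. Their expected number of entries at distance more than $r_0+\eta$ is at most
\[
T_0\,k\,P(r_0+\eta)^m\le2ke^{-m\eta/11}\log k .
\]
By Markov's inequality there are fewer than $B$ such entries, except with probability $2/\log k$. Suppose both events hold. If the query reads all of these buckets, it sees the nearest point. Otherwise it reads $B$ of their entries, and one of those is within $r_0+\eta$.

\emph{Cost.} With sorted tables, preprocessing takes time and space $O(knd+kTm(d+\log k))$, and a query takes time $O(nd+Tm(d+\log k)+Bd)$. Since $m\eta/11\ge\delta\log(k)/(66\log5)\ge\delta\log(k)/110$, both $B$ and $T$ are $O(k^{1-\delta/110}\log^2k)$. The stated bounds follow.
\end{proof}

\end{document}
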